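\documentclass[11pt]{amsart}

\usepackage[text={420pt,660pt},centering]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}
\numberwithin{proposition}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Ver}{\mathsf{Ver}}
\newcommand{\Edg}{\mathsf{Edg}}
\DeclareMathOperator{\tr}{tr}
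\DeclareMathOperator{\MC}{MC}

\begin{document}

\title[Sharp lower bound for sparse random induced subgraphs]{Sharp free energy lower bound for\\ sparse random induced subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We sample the vertices of an arbitrary graph with small codegrees, at a rate that leaves bounded expected degrees. We show that the independence number, the maximum cut, and the free energy of antiferromagnets and spin glasses on the sample are asymptotically at least as large as on the Erd\H{o}s-R\'enyi graph. The bound holds at every degree and temperature, and every expander attains it.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the main result}
This paper determines how small the independence number of a sparse random induced subgraph can be, when all we know about the ambient graph is that its codegrees are small. For a finite graph $G$, let $\alpha(G)$ be its independence number, and let $\MC_q(G)$ be the largest number of edges cut by a partition of its vertices into $q$ classes. For the Erd\H{o}s-R\'enyi graph $\mathbb G(N,c/N)$, the limits
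\begin{equation*}
\mathsf a(c) := \lim_{N \to \infty} \frac 1 N \E\, \alpha(\mathbb G(N,c/N)), \qquad \mathsf{mc}_q(c) := \lim_{N \to \infty} \frac 1 N \E \MC_q(\mathbb G(N,c/N))
\end{equation*}
exist \cite{bgt}. These values turn out to be the worst possible.

\begin{theorem}
\label{t.graph}
Let $c > 0$ and $q \ge 2$. Consider a sequence of $d$-regular graphs $H$ with $d \to \infty$, in which the largest number of common neighbors of two distinct vertices is $o(d)$. Let $S$ contain each vertex independently with probability $c/d$, and let $m := \E|S|$. Then
\begin{equation}
\label{e.graph}
\E \, \alpha(H[S]) \ge (\mathsf a(c) + o(1))\, m, \qquad \E \MC_q(H[S]) \ge (\mathsf{mc}_q(c) + o(1))\, m.
\end{equation}
If in addition all adjacency eigenvalues of $H$ but one are $o(d)$ in absolute value, then both inequalities are equalities.
\end{theorem}

The lower bounds apply for instance to hypercubes, and to all regular graphs without $4$-cycles. They require no symmetry or expansion, and no relation between $d$ and the number of vertices. The two quantities in \eqref{e.graph} have variance $O(m)$ by the Efron-Stein inequality, and $m \to \infty$, so the statements also hold in probability.

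Theorem~\ref{t.graph} is the zero-temperature case of a bound on free energies, in which degrees may vary from site to site. We fix a finite set $\Sigma$, a probability measure $h$ on $\Sigma$, a number $\beta > 0$, and a random symmetric function $\psi : \Sigma^2 \to [e^{-\beta},1]$ whose law has finite support. Each edge $e$ of a finite multigraph $G$ receives an independent copy $\psi_e$ of $\psi$, called its weight, and we set
\begin{equation}
\label{e.def.Z}
Z(G) := \sum_{\si \in \Sigma^{V(G)}} \ \prod_{v \in V(G)} h(\si_v) \prod_{e = uv \in E(G)} \psi_e(\si_u,\si_v).
\end{equation}
We call $\psi$ \emph{repulsive} if, for every integer $\ell \ge 1$, the matrix
\begin{equation}
\label{e.def.K}
K_\ell(\mathbf s, \mathbf t) := \E \prod_{k = 1}^\ell \big(1-\psi(s_k,t_k)\big) \qquad (\mathbf s, \mathbf t \in \Sigma^\ell)
\end{equation}
is positive semidefinite. This class contains the softened hard-core model, the Potts antiferromagnet, and the $\pm J$ spin glass. For repulsive $\psi$, the limit
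\begin{equation}
\label{e.def.f}
f(c) := \lim_{N \to \infty} \frac 1 N \E \log Z(\mathbb G(N,c/N))
\end{equation}
exists, as we recall in Section~\ref{s.interp}.

A \emph{host} is a triple $(\Omega,\nu,W)$ made of a finite set $\Omega$, a finite measure $\nu$ on $\Omega$ with full support, and a symmetric function $W : \Omega^2 \to [0,1]$. Its \emph{sample} $G(\nu,W)$ is the graph whose vertices are the points of a Poisson process of intensity $\nu$, two distinct points located at $x$ and $y$ being joined with probability $W(x,y)$, independently for different pairs. The case we have most in mind is when $W$ is the adjacency matrix of a graph, so that the edges carry no randomness of their own. We write
\begin{equation*}
m := \nu(\Omega), \qquad c(x) := \int W(x,y) \, \d \nu(y), \qquad W^{(2)}(y,z) := \int W(x,y) W(x,z) \, \d \nu(x),
\end{equation*}
and
\begin{equation}
\label{e.def.kappa}
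\kappa := \frac 1 m \iint W^{(2)}(y,z)^2 \, \d \nu(y) \, \d \nu(z).
\end{equation}
Thus $c(x)$ is the expected degree of a point at $x$, and $\kappa m/8$ is the expected number of $4$-cycles in the sample. We always consider sequences of hosts, and omit the index of the sequence. Our main result is the following.

\begin{theorem}
\label{t.main}
Let $\psi$ be repulsive and $C_0 < \infty$. For every sequence of hosts such that $\max_x c(x) \le C_0$ and $\kappa \to 0$, we have
\begin{equation}
\label{e.main}
\E \log Z(G(\nu,W)) \ge \int f(c(x)) \, \d \nu(x) - o(m).
\end{equation}
\end{theorem}

Disjoint unions of Erd\H{o}s-R\'enyi graphs show that \eqref{e.main} is sharp for every distribution of the expected degrees. We also prove two complements. First, the sample of an expander has the Erd\H{o}s-R\'enyi free energy for every $\psi$, repulsive or not (Theorem~\ref{t.expander}). Second, the bound \eqref{e.main} holds for bond percolation on any graph of large degree, with no condition on codegrees (Theorem~\ref{t.bond}).

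\subsection{Previous works}
Caro \cite{caro} and Wei \cite{wei} bounded the independence number of a graph from below by a sum, over vertices, of a function of the degree. For triangle-free graphs, Shearer \cite{she83,she91} showed that this function can be taken to be $(1+o(1)) \log d/d$; see \cite{djpr,ms} for refinements. Random graphs have independent sets twice as large, and in particular $\mathsf a(c) \sim 2 \log c/c$ as $c \to \infty$ \cite{frieze}. It is a long-standing question whether locally sparse graphs must do as well as random graphs; see \cite[Problem~2.5]{morris}.

Theorem~\ref{t.graph} answers the counterpart of this question for sparse samples, with the exact constant for each $c$. Since $H[S]$ converges locally to the Poisson Galton-Watson tree, any local algorithm gives a lower bound on $\alpha(H[S])$, and we know of no better bound in the literature at this level of generality. Local algorithms do not reach $\mathsf a(c)$ for large $c$: they stop at $(1+o(1)) \log c/c$ \cite{gs,rv}.

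The comparison between site percolation on expanders and the Erd\H{o}s-R\'enyi graph was initiated in \cite{kri}, and continued in \cite{dk,dkm}. These works concern the component structure. Theorem~\ref{t.expander} carries the comparison over to optimization problems.

The existence of the limit \eqref{e.def.f} comes from the interpolation method \cite{gt,fl,bgt}. For diluted spin glasses and Potts models, the limit was recently identified with the formula predicted by M\'ezard and Parisi \cite{mp}; see \cite{oai,pan1,pan2}. We do not use this formula. Franz and Toninelli \cite{ft} showed that diluted spin glasses with a positive definite Kac kernel have the mean-field free energy in the Kac limit. The undiluted Edwards-Anderson model on graphs of large degree is studied in \cite{ea}. In these two settings the disorder sits on the edges. In Theorem~\ref{t.graph} the edges are deterministic, the kernel is not positive definite, and the host need not contain any blocks that resemble a mean-field system.

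We bound the free energy from below by adding one vertex at a time, following Aizenman, Sims and Starr \cite{ass}; see \cite{des} for diluted models. To keep the degrees fixed, we compensate for missing vertices by edges between their neighbors, as in the cavity method for regular graphs \cite{mp}. Interpolation then controls the effect of adding \emph{many} vertices at the same site, whereas we need to control the effect of adding \emph{one}. The main step, Proposition~\ref{p.add}, shows that the effects of several additions at a typical site simply add up. This is a local form of stochastic stability \cite{ac}. It holds because the gradient of the free energy has low complexity, a notion borrowed from \cite{cd}. We verify this by estimating the gradient from a small random fraction of the spins, an idea used for locally decodable codes by Katz and Trevisan \cite{kt}.

The sampling is essential to the argument, and we obtain no improvement of Shearer's bound for the graph $H$ itself. We also leave open whether a comparison like \eqref{e.main} holds for hosts of constant degree when $\psi$ is not repulsive.

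\subsection{Organization of the paper}
Section~\ref{s.interp} recalls the interpolation inequality and two elementary tools. In Section~\ref{s.perturb}, we perturb the model and prove the additivity property. We use it in Section~\ref{s.cavity} to bound the cavity increment from below. In Section~\ref{s.path}, we integrate this bound along a path of hosts, which proves Theorem~\ref{t.main}. Section~\ref{s.compl} deals with expanders and bond percolation. Section~\ref{s.examples} lists examples and deduces Theorem~\ref{t.graph}.

\section{Interpolation}
\label{s.interp}

This section collects standard facts. We will use without further mention that an isolated vertex does not affect \eqref{e.def.Z}, and that adding an edge decreases $\log Z$ by an amount in $[0,\beta]$.

Let $\Pi$ be a Poisson process of finite intensity $\lambda$. Points at the same location are regarded as distinct. The Mecke formula \cite[Chapter~4]{lp} states that
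\begin{equation}
\label{e.mecke}
\E \sum_{x \in \Pi} F(x,\Pi) = \int \E F(x,\Pi + \de_x) \, \d \lambda(x),
\end{equation}
with a similar identity for sums over ordered pairs of distinct points. On a finite space, and for $F$ of polynomial growth in the number of points, differentiating the Poisson weights gives
\begin{equation}
\label{e.poisson.der}
\partial_{\lambda(x)} \E F(\Pi) = \E \left[ F(\Pi + \de_x) - F(\Pi) \right].
\end{equation}

Let $I$ be a finite set, and let $\la \cdot \ra$ be the average under a random probability measure on $\Sigma^I$. Given a symmetric matrix $a$ indexed by $I$ with nonnegative entries, we place a Poisson number of edges with mean $a_{ij}/2$ on each ordered pair $(i,j)$, independently of each other and of $\la \cdot \ra$. We set
\begin{equation*}
\Psi(a) := \E \log \Big\la \prod_{e = ij} \psi_e(\si_i,\si_j) \Big\ra.
\end{equation*}

\begin{lemma}[Interpolation inequality]
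\label{l.interp}
If $\psi$ is repulsive and $a'-a$ is positive semidefinite, then $\Psi(a') \le \Psi(a)$.
\end{lemma}

\begin{proof}
Let $\la \cdot \ra_s$ be the measure $\la \cdot \ra$ reweighted by the edges drawn from $(1-s)a + sa'$. Let $\si^1,\si^2,\ldots$ be independent samples from it, and write $\boldsymbol \si_i = (\si_i^1,\ldots,\si_i^\ell)$. By \eqref{e.poisson.der} and the series of the logarithm,
\begin{align*}
\partial_s \Psi((1-s)a + sa') & = \frac 1 2 \sum_{i,j} (a'-a)_{ij} \, \E \log \la \psi(\si_i,\si_j) \ra_s
\\
& = -\sum_{\ell \ge 1} \frac 1 {2\ell} \, \E \Big\la \sum_{i,j} (a'-a)_{ij} K_\ell(\boldsymbol \si_i, \boldsymbol \si_j) \Big\ra_s .
\end{align*}
The inner sum is the scalar product of two positive semidefinite matrices, so it is nonnegative.
\end{proof}

Let $F_N(c)$ be the value of $\Psi(a)$ when $|I| = N$, the measure is $h^{\otimes N}$, and all entries of $a$ equal $c/N$. This matrix is $c$ times the projection onto constant vectors. It is dominated by $c$ times the projection onto vectors that are constant on each of two blocks, so Lemma~\ref{l.interp} gives $F_{N+N'} \ge F_N + F_{N'}$. The functions $F_N/N$ are $(\beta/2)$-Lipschitz in $c$, and the underlying multigraph can be coupled with $\mathbb G(N,c/N)$ so that they differ by $O(1)$ edges on average. Hence, for repulsive $\psi$, the limit \eqref{e.def.f} exists, is nonpositive and $(\beta/2)$-Lipschitz, and
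\begin{equation}
\label{e.unif}
\lim_{N \to \infty} \ \sup_{c \le C_0} \left| N^{-1} F_N(c) - f(c) \right| = 0.
\end{equation}

The next lemma will let us replace logarithms by polynomials.

\begin{lemma}[Polynomial approximation]
\label{l.poly}
For every $B < \infty$ and $\eta > 0$, there exist a polynomial $P$ and a function $\theta : \N \to [0,\infty)$ with the following properties. We have $|\log u - P(u)| \le \theta(D)$ whenever $e^{-\beta D} \le u \le 1$, and $\E \, \theta(D) \le \eta$ for every $\N$-valued random variable $D$ with $\E D^2 \le B$.
\end{lemma}

\begin{proof}
Take $P(u) = -\sum_{\ell = 1}^M (1-u)^\ell/\ell$ and $\theta(D) = \sum_{\ell > M} (1-e^{-\beta D})^\ell/\ell$. The function $\theta$ is increasing and $\theta(D) \le \beta D$, so $\E\, \theta(D) \le \theta(D_0) + \beta B/D_0$ for every $D_0 \ge 1$. We choose $D_0$ large, and then $M$ large.
\end{proof}

\section{Perturbed free energy}
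\label{s.perturb}

In this section and the next, we fix $0 < c_0 \le C_0 < \infty$ and a sequence of hosts such that
\begin{equation}
\label{e.ass}
c_0 \le c(x) \le C_0 \quad \text{for every } x \in \Omega, \qquad \text{and} \qquad \kappa \to 0.
\end{equation}
We denote by $\Pi$ the vertex set of the sample, and by
\begin{equation*}
\d \mu_x(y) := \frac{W(x,y)}{c(x)} \, \d \nu(y)
\end{equation*}
the law of the location of a neighbor of $x$.

A function $\phi : \Sigma^r \to (0,1]$ is said to have \emph{arity} $r$. We write $\one_r$ for the function of arity $r$ that is identically $1$. If $\phi$ and $\phi'$ have arities $r$ and $r'$, then $\phi \otimes \phi'$ is the function $(\tau,\tau') \mapsto \phi(\tau) \phi'(\tau')$, of arity $r+r'$.

\begin{definition}
\label{d.probe}
Let $x \in \Omega$, and let $\phi$ have arity $r$. A \emph{probe of type} $(x,\phi)$ consists of $r$ new points, with independent locations $y_1,\ldots,y_r$ of law $\mu_x$. The $i$-th point is joined to each $w \in \Pi$ independently with probability $W(y_i,w)$, by an edge with an independent weight $\psi_{iw}$. We call $x$ the \emph{center} of the probe. Its \emph{factor} is the function on $\Sigma^\Pi$ given by
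\begin{equation*}
\widehat \phi(\si) := \sum_{\tau \in \Sigma^r} h^{\otimes r}(\tau) \, \phi(\tau) \prod_{i = 1}^r \ \prod_{w \in \Pi : \, w \sim i} \psi_{iw}(\tau_i,\si_w).
\end{equation*}
\end{definition}

Points of probes are never joined to one another, and different probes are independent given $\Pi$. In particular, a probe of type $(x,\phi \otimes \phi')$ is the same thing as a pair of probes of types $(x,\phi)$ and $(x,\phi')$, and its factor is $\widehat \phi \, \widehat \phi'$.

Summing over the spin of a vertex of degree $j$ produces the random function
\begin{equation}
\label{e.star}
S_j(\tau_1,\ldots,\tau_j) := \sum_{s \in \Sigma} h(s) \prod_{i = 1}^j \psi_i(s,\tau_i),
\end{equation}
where the $\psi_i$ are independent copies of $\psi$, and $S_0 = 1$. A \emph{block} is the function $\one_1$, a possible value of $\psi$, or a possible value of $S_j$ for some $j \ge 1$. We fix an integer $R \ge 2$, and let $\A$ be the finite set of tensor products of blocks with total arity at most $R$. Every element of $\A$ takes values in $[e^{-\beta R},1]$.

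We now fix $\ep \in (0,1]$ and set $\rho := \ep/|\A|$. For each $\phi \in \A$, we draw an independent Poisson process of intensity $\rho \nu$, and at each of its points $x$ we place a probe of type $(x,\phi)$. The \emph{perturbed partition function} $Z^\ep$ is obtained by inserting the factors of all these probes into the sum \eqref{e.def.Z} for $G(\nu,W)$. From now on, $\la \cdot \ra$ denotes the associated Gibbs measure on $\Sigma^\Pi$, and $\mathcal F$ denotes the $\si$-algebra generated by the perturbed system. For an additional probe of type $(x,\phi)$, we define
\begin{equation*}
A_x(\phi) := \E \log \la \widehat \phi \, \ra.
\end{equation*}

\begin{proposition}[Additivity at a typical site]
\label{p.add}
For every $\phi, \phi' \in \A$, we have
\begin{equation*}
\int \left| A_x(\phi \otimes \phi') - A_x(\phi) - A_x(\phi') \right| \d \nu(x) = o(m).
\end{equation*}
\end{proposition}

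\begin{proof}
The argument has four steps. We first write the defect of additivity as a correlation between a random function and the centers of the probes. We then show that this function is close to a member of a small family that does not depend on these centers.

\emph{Step 1.} Let $s(x) \in \{-1,1\}$ be the sign of $A_x(\phi \otimes \phi') - A_x(\phi) - A_x(\phi')$. Let $\X$ be the point process of the centers of those probes in the system that carry the function $\phi$. It is a Poisson process of intensity $\rho \nu$, independent of $\Pi$. For an additional probe of type $(x,\phi')$, set
\begin{equation*}
\Phi(x) := \E \big[ \log \la \widehat \phi' \ra \, \big| \, \mathcal F \big].
\end{equation*}
We have $\E \Phi(x) = A_x(\phi')$. If a probe of type $(x,\phi)$ is first added to the system, then $\la \widehat \phi' \ra$ is replaced by $\la \widehat \phi \, \widehat \phi' \ra/\la \widehat \phi \, \ra$, so the expectation of $\Phi(x)$ becomes $A_x(\phi \otimes \phi') - A_x(\phi)$. Given $\Pi$, the probes form a Poisson process, and \eqref{e.mecke} yields
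\begin{equation}
\label{e.corr}
\rho \int \left| A_x(\phi \otimes \phi') - A_x(\phi) - A_x(\phi') \right| \d \nu(x) = \E \int s \, \Phi \, \d (\X - \rho \nu).
\end{equation}

\emph{Step 2.} Let $r$ be the arity of $\phi'$, and let $D_x$ be $R$ plus the number of edges of the additional probe. Then $e^{-\beta D_x} \le \la \widehat \phi' \ra \le 1$. Given its location, each point of the probe has a Poisson degree with mean at most $C_0$, so $\E D_x^2$ is bounded in terms of $R$ and $C_0$. The conditional law of $D_x$ given $\mathcal F$ depends only on $x$ and $\Pi$. Since $\X$ is independent of $\Pi$, replacing the logarithm in $\Phi$ by the polynomial of Lemma~\ref{l.poly} changes the right side of \eqref{e.corr} by at most $2 \rho \eta m$. It therefore suffices to show that this right side is $o(m)$ when $\Phi(x)$ is replaced by $\E [ \la \widehat \phi' \ra^\ell \, | \, \mathcal F]$, for a fixed $\ell \ge 1$.

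For $g : \Pi \to [0,1]$, let
\begin{equation*}
\gamma_x(g) := \int \prod_{w \in \Pi} \big(1 - W(y,w) g(w)\big) \, \d \mu_x(y) \in [0,1].
\end{equation*}
We introduce $\ell$ replicas $\si^1,\ldots,\si^\ell$ and average over the additional probe, whose $r$ points are independent given $\mathcal F$. This gives
\begin{equation*}
\E \big[ \la \widehat \phi' \ra^\ell \, \big| \, \mathcal F \big] = \sum_{\tau^1,\ldots,\tau^\ell \in \Sigma^r} \bigg( \prod_{k = 1}^\ell h^{\otimes r}(\tau^k) \phi'(\tau^k) \bigg) \Big\la \prod_{i = 1}^r \gamma_x(g_i) \Big\ra,
\end{equation*}
where $g_i(w) := 1 - \E_\psi \prod_{k = 1}^\ell \psi(\tau_i^k,\si_w^k)$. The functions $g_i$ do not depend on $x$. They take values in a finite set $Q \subseteq [0,1]$ determined by $\ell$ and the law of $\psi$. We are left with showing that
\begin{equation}
\label{e.goal}
\E \int s(x) \prod_{i = 1}^r \gamma_x(g_i) \, \d (\X - \rho \nu)(x) = o(m)
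\end{equation}
for random functions $g_1,\ldots,g_r : \Pi \to Q$, which may depend on $\X$ in an arbitrary way.

\emph{Step 3.} Fix $\de \in (0,1)$. Let $\Pi'$ retain each point of $\Pi$ with probability $\de$, independently of each other and of everything else, including the $g_i$. Define
\begin{equation*}
\gamma'_x(g) := \int \prod_{w \in \Pi'} \big(1 - \de^{-1} W(y,w) g(w)\big) \, \d \mu_x(y).
\end{equation*}
The average of $\gamma_x'(g)$ over the thinning is $\gamma_x(g)$. To bound the variance, note that if $\xi$ is a Bernoulli variable with mean $\de$ and $a,b \in [0,1]$, then
\begin{equation*}
\E \left[ (1-\de^{-1} \xi a)(1-\de^{-1} \xi b) \right] = (1-a)(1-b) + (\de^{-1} - 1) ab.
\end{equation*}
Moreover, $\prod_w (u_w + v_w) - \prod_w u_w \le \prod_w (1+v_w) - 1$ whenever $u_w \in [0,1]$ and $v_w \ge 0$. The variance of $\gamma'_x(g)$ over the thinning is thus at most
\begin{equation*}
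\mathsf s_x^2 := \iint \Big( \prod_{w \in \Pi} \big(1 + \de^{-1} W(y,w) W(z,w)\big) - 1 \Big) \, \d \mu_x(y) \, \d \mu_x(z),
\end{equation*}
which depends only on $x$ and $\Pi$. The product has expectation $\exp(\de^{-1} W^{(2)}(y,z))$, and $W^{(2)} \le C_0$. Hence, for a constant $C_\de$ depending on $\de$ and $C_0$,
\begin{equation*}
\int \E\, \mathsf s_x^2 \, \d \nu(x) \le C_\de \iiint W^{(2)}(y,z) \, \d \mu_x(y) \, \d \mu_x(z) \, \d \nu(x) \le C_\de \, c_0^{-2} \kappa m.
\end{equation*}
Let $\bar \gamma_x(g)$ be the point of $[0,1]$ closest to $\gamma'_x(g)$. Using again that $\X$ and $\Pi$ are independent, we see that replacing $\gamma_x$ by $\bar \gamma_x$ changes the left side of \eqref{e.goal} by at most
\begin{equation*}
2 \rho r \int \E\, \mathsf s_x \, \d \nu(x) \le 2 \rho r \, (C_\de \, c_0^{-2} \kappa)^{1/2} \, m = o(m).
\end{equation*}

\emph{Step 4.} The quantity $\bar \gamma_x(g)$ depends on $g$ only through its restriction to $\Pi'$. So the function $x \mapsto s(x) \prod_i \bar \gamma_x(g_i)$ belongs to a family $\mathcal U$ of at most $|Q|^{r |\Pi'|}$ functions bounded by $1$, and this family is determined by $\Pi'$. The process $\X$ is independent of $\Pi'$. For a deterministic function $u$ with $|u| \le 1$ and for $\lambda \in (0,1]$, we have
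\begin{equation*}
\log \E \exp \Big( \lambda \int u \, \d (\X - \rho \nu) \Big) = \rho \int (e^{\lambda u} - 1 - \lambda u) \, \d \nu \le \lambda^2 m.
\end{equation*}
We bound the maximum of the exponentials by their sum, and apply Jensen's inequality conditionally on $\Pi'$. This yields
\begin{equation*}
\E \max_{u \in \mathcal U} \int u \, \d (\X - \rho \nu) \le \frac{\E \log |\mathcal U|}{\lambda} + \lambda m \le \frac{r \de m \log |Q|}{\lambda} + \lambda m,
\end{equation*}
and the same bound holds for $-\mathcal U$. With $\lambda = \sqrt \de$, we conclude that the left side of \eqref{e.goal} is at most $(1 + r \log |Q|) \sqrt \de \, m + o(m)$ in absolute value. As $\de$ is arbitrary, \eqref{e.goal} follows.
\end{proof}

We will use this result in a normalized form. Add a probe of type $(x,\one_r)$ to the system, and let $\la \cdot \ra_{x,r}$ be the resulting Gibbs law of the $r$ spins of this probe. For any $\phi$ of arity~$r$, set
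\begin{equation}
\label{e.def.Lambda}
\Lambda_x(\phi) := \E \log \la \phi \ra_{x,r} = A_x(\phi) - A_x(\one_r).
\end{equation}
This number lies in $[\min \log \phi, 0]$, and does not change when the arguments of $\phi$ are permuted. We also set $\Lambda_x(S_0) := 0$. Define
\begin{equation*}
\Delta(x) := \max \Big| \Lambda_x(\phi_1 \otimes \cdots \otimes \phi_k) - \sum_{i = 1}^k \Lambda_x(\phi_i) \Big|,
\end{equation*}
where the maximum runs over the finitely many sequences of blocks of total arity at most~$R$. Repeated use of Proposition~\ref{p.add} gives
\begin{equation}
\label{e.Delta}
\int \Delta \, \d \nu = o(m).
\end{equation}

\section{The cavity increment}
\label{s.cavity}

We keep the setting of the previous section. By \emph{inserting} a point, we mean adding it to $\Pi$ and treating it like any other point of $\Pi$. It may thus be joined to points of $\Pi$, to other inserted points, and to points of probes. Let $\Ver(x)$ be the expected change in $\log Z^\ep$ caused by inserting a point at $x$. Suppose next that two points have been inserted at $y$ and $z$, with no edge between them. Let $\Edg(y,z) \in [-\beta,0]$ be the expected change in $\log Z^\ep$ caused by adding this edge.

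\begin{proposition}[Lower bound on the cavity increment]
\label{p.cavity}
Let $\psi$ be repulsive. There exist numbers $\eta_R$, depending only on $R$, $C_0$ and the spin system, and tending to $0$ as $R \to \infty$, such that under \eqref{e.ass},
\begin{multline*}
\int \Big( \Ver(x) - \frac{c(x)}{2} \iint \Edg(y,z) \, \d \mu_x(y) \, \d \mu_x(z) \Big) \, \d \nu(x)
\\
\ge \int f(c(x)) \, \d \nu(x) - (\eta_R + C \ep + o(1)) \, m.
\end{multline*}
The constant $C$ depends only on $R$, $c_0$, $C_0$ and the spin system.
\end{proposition}

\begin{proof}
For two functions on $\Omega$, we write $u \approx v$ if $\int |u-v| \, \d \nu \le (C\ep + o(1)) m$ with $C$ as in the statement. We abbreviate $c = c(x)$, and set
\begin{equation*}
\mathsf v(x) := \sum_{j \ge 0} e^{-c} \frac{c^j}{j!} \, \E \Lambda_x(S_j), \qquad \mathsf e(x) := \E \Lambda_x(\psi),
\end{equation*}
where the expectations are over the random functions $S_j$ and $\psi$. Steps 1 and 2 express the two increments in terms of $\mathsf e$ and $\mathsf v$, and Step 3 compares $\mathsf v - c \mathsf e/2$ with $f(c)$.

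\emph{Step 1.} For $\phi$ of arity $r$, insert $r$ points with independent locations of law $\mu_x$. Let $\Gamma_x(\phi)$ be the expected logarithm of the Gibbs average of $\phi$, evaluated at the spins of these points. We claim that
\begin{equation}
\label{e.insert}
\Gamma_x(\phi) \approx \Lambda_x(\phi) \qquad \text{for every } \phi \in \A.
\end{equation}
The systems defining the two sides differ only by the edges between two inserted points, and the edges between an inserted point and a point of a probe. Each side is a difference of two expected log-partition functions, so it suffices to count these edges.

The expected number of edges of the first kind is at most $R^2 \iint W \, \d \mu_x \, \d \mu_x$. By the Cauchy-Schwarz inequality and $W^2 \le W$,
\begin{equation*}
\iiint W(y,z) \, \d \mu_x(y) \, \d \mu_x(z) \, \d \nu(x) \le c_0^{-2} \iint W \, W^{(2)} \, \d \nu \, \d \nu \le c_0^{-2} (C_0 \kappa)^{1/2} \, m = o(m).
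\end{equation*}
The points of the probes have mean measure at most $\ep R \int \mu_{x'} \, \d \nu(x') \le \ep R C_0 c_0^{-1} \nu$. An inserted point, wherever it is located, is therefore joined to at most $C\ep$ of them on average. This proves \eqref{e.insert}. The same count gives
\begin{equation}
\label{e.edge}
\iint \Edg(y,z) \, \d \mu_x(y) \, \d \mu_x(z) \approx \mathsf e(x).
\end{equation}

\emph{Step 2.} Insert a point at $x$. Its neighbors in $\Pi$ form a Poisson process of intensity $c \mu_x$. They are independent of its non-neighbors, which have intensity $(1-W(x,\cdot)) \nu$. Define $\Gamma_x^0(\phi)$ in the same way as $\Gamma_x(\phi)$, but starting from a process $\Pi$ with this reduced intensity; the law of the centers and point locations of the probes is left unchanged. Discarding the edges from the point at $x$ to the probes, and then summing over its spin, we get
\begin{equation}
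\label{e.ver1}
\Ver(x) \approx \sum_{j \ge 0} e^{-c} \frac{c^j}{j!} \, \E \Gamma_x^0(S_j).
\end{equation}
The same decomposition of $\Pi$ shows that, for every $\phi$ and every $k \ge 0$,
\begin{equation*}
\Gamma_x(\phi \otimes \one_k) = \sum_{i \ge 0} e^{-c} \frac{c^i}{i!} \, \Gamma_x^0(\phi \otimes \one_{k+i}).
\end{equation*}
All values of $\Gamma_x$ and $\Gamma_x^0$ here lie in $[\min \log \phi,0]$, so we may multiply by $(-c)^k/k!$ and sum over $k$. The coefficient of $\Gamma_x^0(\phi \otimes \one_l)$ becomes $e^{-c} (c-c)^l/l!$, and therefore
\begin{equation*}
e^{-c} \, \Gamma_x^0(\phi) = \sum_{k \ge 0} \frac{(-c)^k}{k!} \, \Gamma_x(\phi \otimes \one_k).
\end{equation*}
Substituting into \eqref{e.ver1}, and expanding $e^{-c}$ in the definition of $\mathsf v$, we obtain
\begin{equation*}
\Ver(x) - \mathsf v(x) \approx \sum_{j,k \ge 0} \frac{c^j (-c)^k}{j! \, k!} \, \E \left[ \Gamma_x(S_j \otimes \one_k) - \Lambda_x(S_j) \right].
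\end{equation*}
Each term with $j + k \le R$ is $\approx 0$, by \eqref{e.insert}, \eqref{e.Delta} and $\Lambda_x(\one_1) = 0$. In the other terms, the bracket is at most $\beta j$ in absolute value. Hence
\begin{equation}
\label{e.ver2}
\int |\Ver - \mathsf v| \, \d \nu \le (\eta_R' + C\ep + o(1)) \, m, \qquad \eta'_R := \beta \sum_{j + k > R} \frac{j \, C_0^{j+k}}{j! \, k!}.
\end{equation}

\emph{Step 3.} Let $N := \lfloor R^{1/3} \rfloor$. We apply Lemma~\ref{l.interp} on a disjoint union $I = I_1 \sqcup I_2$ with $|I_1| = N$ and $|I_2| = R$, for the random measure $h^{\otimes N} \otimes \la \cdot \ra_{x,R}$. Let $u_1$ and $u_2$ be the uniform probability vectors on $I_1$ and $I_2$, and take
\begin{equation*}
a := cN (u_1 u_2^{\mathsf T} + u_2 u_1^{\mathsf T}), \qquad a' := cN (u_1 u_1^{\mathsf T} + u_2 u_2^{\mathsf T}).
\end{equation*}
Since $a' - a = cN (u_1-u_2)(u_1-u_2)^{\mathsf T}$, we have $\Psi(a) \ge \Psi(a')$.

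Under $a$, each element of $I_1$ sends a Poisson number of edges with mean $c$ to independent uniform elements of $I_2$. After summing over the spins in $I_1$, we find that $\Psi(a)$ is the expectation of $\Lambda_x$ at a product of $N$ functions of the form \eqref{e.star}, viewed as a function on $\Sigma^{I_2}$. Let $M$ be the number of edge endpoints in $I_2$. Given $M$, they are distinct with probability at least $1 - M^2/R$. When they are distinct, the product is a tensor product of blocks, up to a permutation of its arguments. The value of $\Lambda_x$ at the product is then within $\Delta(x)$ of the sum of its values at the $N$ functions. In all cases, these two numbers lie in $[-\beta M,0]$. Thus
\begin{equation*}
|\Psi(a) - N \mathsf v(x)| \le \Delta(x) + \beta R^{-1} \E M^3 \le \Delta(x) + C_1 N^3/R,
\end{equation*}
where $C_1$ depends only on $\beta$ and $C_0$.

Under $a'$, no edge joins $I_1$ to $I_2$, and the set $I_1$ contributes $F_N(c)$. The set $I_2$ receives a Poisson number of edges with mean $cN/2$, with independent uniform endpoints. The same reasoning gives, after enlarging $C_1$,
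\begin{equation*}
\Big|\Psi(a') - F_N(c) - \frac{cN}{2} \, \mathsf e(x)\Big| \le \Delta(x) + C_1 N^3/R.
\end{equation*}
Dividing by $N$, we arrive at
\begin{equation*}
\mathsf v(x) - \frac c 2 \, \mathsf e(x) \ge \frac{F_N(c)}{N} - 2\Delta(x) - 2 C_1 R^{-1/3}.
\end{equation*}
We integrate this against $\nu$, and use \eqref{e.Delta}, \eqref{e.edge} and \eqref{e.ver2}. This proves the proposition with
\begin{equation*}
\eta_R := \eta'_R + 2C_1 R^{-1/3} + \sup_{c \le C_0} |N^{-1} F_N(c) - f(c)|,
\end{equation*}
which tends to $0$ by \eqref{e.unif}.
\end{proof}

\section{A path of hosts}
\label{s.path}

We now construct a family of hosts along which the derivative of the free energy is, up to a small error, the quantity estimated in Proposition~\ref{p.cavity}. The intensity at time $t$ will be $t \nu$. The kernel will essentially be that of the random walk on the host, run for a geometric number of steps with mean $1/t$.

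Assume \eqref{e.ass}. For two kernels $U, U'$ on $\Omega$, let
\begin{equation*}
(U \star U')(y,z) := \int \frac{U(y,x) \, U'(x,z)}{c(x)} \, \d \nu(x).
\end{equation*}
The powers $W^{\star j}$ are symmetric, and satisfy $\int W^{\star j}(x,y) \, \d \nu(y) = c(x)$. For $t \in (0,1]$, we set
\begin{equation*}
L_t := \sum_{j \ge 1} (1-t)^j \, W^{\star (j+1)}, \qquad U_t := W + L_t.
\end{equation*}
Denoting derivatives in $t$ by a dot, we read off from the series that
\begin{equation}
\label{e.flow}
t \int U_t(x,y) \, \d \nu(y) = c(x), \qquad \dot U_t = - U_t \star U_t.
\end{equation}
The kernel $U_t$ may exceed $1$, so we replace it by
\begin{equation*}
W_t := 1 - (1-W) e^{-L_t}.
\end{equation*}
We have $W \le W_t \le \min(U_t,1)$ and $W_1 = W$. We write $c_t(x)$, $\mu_x^t$ and $\kappa_t$ for the quantities attached to the host $(\Omega,t\nu,W_t)$, and $\|\cdot\|_{\mathrm{TV}}$ for the total variation of a signed measure.

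\begin{lemma}[Properties of the path]
\label{l.path}
Fix $t_0 \in (0,1)$. Uniformly over $t \in [t_0,1]$, we have
\begin{equation}
\label{e.path1}
t_0 c_0 \le c_t(x) \le c(x), \qquad \kappa_t \to 0, \qquad \int (c - c_t) \, \d \nu = o(m),
\end{equation}
and
\begin{equation}
\label{e.path2}
\Big\| t^2 \, \dot W_t \, \nu \otimes \nu + \int c_t(x) \, \mu_x^t \otimes \mu_x^t \, \d \nu(x) \Big\|_{\mathrm{TV}} = o(m).
\end{equation}
Moreover, $\int |\dot W_t(x,y)| \, \d \nu(y) \le C_0/t_0^2$ for every $x \in \Omega$.
\end{lemma}

\begin{proof}
The bounds on $c_t$ follow from $W \le W_t \le U_t$ and \eqref{e.flow}. The last claim follows from $\dot W_t = (1-W_t) \dot U_t$ and \eqref{e.flow}.

We identify kernels with integral operators on $L^2(\nu)$. We write $\|\cdot\|_{\mathcal S_4}$ for the Schatten norm of order $4$, and $\|\cdot\|_p$ for the norm of $L^p(\nu \otimes \nu)$. Thus $\|\cdot\|_2$ is the Hilbert-Schmidt norm, and $\|W\|_{\mathcal S_4}^4 = \kappa m$. The operator $P := c^{-1/2} W c^{-1/2}$ is self-adjoint and conjugate to a Markov operator, so it is a contraction. We have $W^{\star j} = c^{1/2} P^j c^{1/2}$ and $\|P\|_{\mathcal S_4} \le c_0^{-1} (\kappa m)^{1/4}$. Consequently,
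\begin{equation*}
\|W^{\star j}\|_{\mathcal S_4} \le C_0 \|P\|_{\mathcal S_4} \quad (j \ge 1), \qquad \|W^{\star j}\|_2 \le C_0 \|P\|^2_{\mathcal S_4} \quad (j \ge 2).
\end{equation*}
Summing over $j$, we find a constant $C$, depending on $t_0$, $c_0$ and $C_0$, such that
\begin{equation*}
\|U_t\|_{\mathcal S_4}^4 \le C \kappa m, \qquad \|L_t\|_2^2 + \|\dot U_t\|_2^2 \le C \kappa m.
\end{equation*}
The integral in \eqref{e.def.kappa} is increasing in the kernel, so $\kappa_t \le C \kappa$.

Next, we have $0 \le U_t - W_t \le W L_t + L_t^2$ and $|\dot U_t - \dot W_t| = W_t |\dot U_t|$ pointwise. Since $\|W\|_2^2 \le \|W_t\|_2^2 \le \|W_t\|_1 \le C_0 m/t_0$, the Cauchy-Schwarz inequality gives
\begin{equation}
\label{e.close}
\|U_t - W_t\|_1 + \|\dot U_t - \dot W_t\|_1 = o(m).
\end{equation}
This completes the proof of \eqref{e.path1}.

Finally, consider the measures $\omega_x := t W_t(x,\cdot) \nu$ and $\omega_x' := t U_t(x,\cdot) \nu$. We have $\omega_x \le \omega'_x$, and their masses are $c_t(x)$ and $c(x)$. Hence
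\begin{equation*}
\Big\| \frac{\omega'_x \otimes \omega'_x}{c(x)} - \frac{\omega_x \otimes \omega_x}{c_t(x)} \Big\|_{\mathrm{TV}} \le 3 \, (c(x) - c_t(x)).
\end{equation*}
By \eqref{e.flow}, the integral of the first measure against $\d \nu(x)$ is $-t^2 \dot U_t \, \nu \otimes \nu$. The second measure is $c_t(x) \, \mu_x^t \otimes \mu_x^t$. So \eqref{e.path2} follows from \eqref{e.path1} and \eqref{e.close}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
\emph{Step 1.} We reduce to the case when \eqref{e.ass} holds. Replacing a host by a disjoint union of copies of itself multiplies $m$, $\E \log Z$ and $\int f(c) \, \d \nu$ by the same integer, and preserves $\kappa$. So we may assume that $m \to \infty$. Given $c_0 \in (0,1)$, we then replace $W$ by $(1-c_0/m) W + c_0/m$. This only adds edges, so it decreases $\E \log Z$. The degrees become at least $c_0$ and increase by at most $c_0$, so $\int f(c) \, \d \nu$ changes by at most $\beta c_0 m/2$. The norm $\|W\|_{\mathcal S_4}$ increases by at most $c_0$, so we still have $\kappa \to 0$. Since $c_0$ is arbitrary, we may assume \eqref{e.ass}, after increasing $C_0$ by $1$.

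\emph{Step 2.} Fix $R$, $t_0$ and $\ep$. Below, $C$ may depend on $R$, $t_0$, $c_0$, $C_0$ and the spin system, but not on $\ep$. For $t \in [t_0,1]$, let $\mathsf F(t) := \E \log Z^\ep$, $\Ver_t$ and $\Edg_t$ be defined from the host $(\Omega,t\nu,W_t)$. We claim that
\begin{equation}
\label{e.derivative}
\Big| \dot{\mathsf F}(t) - \int \Ver_t \, \d \nu - \frac{t^2}{2} \iint \dot W_t \, \Edg_t \, \d \nu \, \d \nu \Big| \le C \ep m.
\end{equation}
The function $|\log Z^\ep|$ grows at most quadratically in the number of points and probes, so we can differentiate term by term. The parameter $t$ enters in four places.

The intensity of $\Pi$ produces the first integral, by \eqref{e.poisson.der}. The probabilities of the edges within $\Pi$ produce the second integral, by the Mecke formula for pairs.

The types and point locations $(x,\phi,y_1,\ldots,y_r)$ of the probes form a Poisson process on a finite set, with intensity $\rho t \, \nu(x) \prod_i \mu_x^t(y_i)$. Lemma~\ref{l.path} gives $\|\dot \mu_x^t\|_{\mathrm{TV}} \le C$, so the derivative of this intensity has total variation at most $C \ep m$. Adding a probe with given locations changes $\E \log Z^\ep$ by at most $\beta R (1+C_0)$. By \eqref{e.poisson.der}, this third contribution is at most $C\ep m$ in absolute value.

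Last come the probabilities of the edges between the probes and $\Pi$. The probes contain at most $\ep R m$ points on average, and a point located at $y$ contributes at most $\beta \int |\dot W_t(y,\cdot)| \, \d \nu \le C$. This proves \eqref{e.derivative}.

\emph{Step 3.} By \eqref{e.derivative}, \eqref{e.path2} and $|\Edg_t| \le \beta$, we have
\begin{equation*}
\dot{\mathsf F}(t) \ge \int \Big( \Ver_t(x) - \frac{c_t(x)}{2} \iint \Edg_t \, \d \mu_x^t \, \d \mu_x^t \Big) \, \d \nu(x) - (C \ep + o(1)) \, m.
\end{equation*}
By \eqref{e.path1}, the hosts $(\Omega,t\nu,W_t)$ satisfy \eqref{e.ass} with $t_0 c_0$ in place of $c_0$, even if $t \in [t_0,1]$ varies along the sequence. We apply Proposition~\ref{p.cavity} to them and divide by $t$. Using \eqref{e.path1} and the Lipschitz continuity of $f$, we obtain, uniformly over $t \in [t_0,1]$,
\begin{equation*}
\dot{\mathsf F}(t) \ge \int f(c(x)) \, \d \nu(x) - (\eta_R + C \ep + o(1)) \, m.
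\end{equation*}
The factors of the probes are at most $1$, so $\mathsf F(1) \le \E \log Z(G(\nu,W))$. Counting edges and probes gives $\mathsf F(t_0) \ge -(\beta C_0 t_0 + C \ep) m$. Integrating over $[t_0,1]$ and recalling that $f \le 0$, we conclude that
\begin{equation*}
\liminf \frac 1 m \Big( \E \log Z(G(\nu,W)) - \int f(c(x)) \, \d \nu(x) \Big) \ge - \eta_R - \beta C_0 t_0 - C \ep.
\end{equation*}
We let $\ep \to 0$, then $t_0 \to 0$, and then $R \to \infty$.
\end{proof}

\section{Expanders and bond percolation}
\label{s.compl}

\subsection{Expanders}
In this subsection only, $\psi$ need not be repulsive. We also allow the product measure $h^{\otimes N}$ in \eqref{e.def.Z}, where $N = |V(G)|$, to be replaced by any exchangeable probability measure $h_N$ on $\Sigma^N$. With $h_N$ uniform on balanced configurations, this covers the minimum bisection problem. We write $\|\cdot\|_{\mathrm{op}}$ for the operator norm on $L^2(\nu)$.

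\begin{theorem}
\label{t.expander}
Consider a sequence of hosts with $m \to \infty$ and $\max_x c(x) \le C_0$, and a sequence of numbers $\bar c \in [0,C_0]$ such that $\|W - \bar c/m\|_{\mathrm{op}} \to 0$. Then
\begin{equation*}
\E \log Z(G(\nu,W)) = \E \log Z(G(\nu,\bar c/m)) + o(m).
\end{equation*}
\end{theorem}

The graph on the right side is an Erd\H{o}s-R\'enyi graph with a Poisson number of vertices.

\begin{proof}
Let $G_s$ be the sample for the kernel $sW + (1-s) \bar c/m$, and let $\la \cdot \ra_s$ be the Gibbs measure of $G_s$ together with two isolated vertices, whose spins we call $\tau$ and $\tau'$. Place these two vertices at $y$ and $z$, and draw their edges to $G_s$. Let $\zeta_y(\si,\tau)$ and $\zeta'_z(\si,\tau')$ be the products of the corresponding weights. They are independent given $G_s$, and $\la \cdot \ra_s$ does not depend on $(y,z)$. By the Mecke formula for pairs,
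\begin{equation*}
\partial_s \E \log Z(G_s) = \frac 1 2 \iint \Big( W(y,z) - \frac{\bar c}{m} \Big) \, \E \left[ \log \la \zeta_y \zeta'_z \psi(\tau,\tau') \ra_s - \log \la \zeta_y \zeta_z' \ra_s \right] \d \nu(y) \, \d \nu(z).
\end{equation*}
The two vertices have Poisson degrees with means at most $C_0$, and $\|W - \bar c/m\|_1 \le 2C_0 m$. By Lemma~\ref{l.poly}, we can replace both logarithms by a fixed polynomial, at a cost of at most $2 C_0 \eta m$.

Consider a monomial of degree $\ell$. We introduce $\ell$ replicas, and average over the new edges with $G_s$ and the replicas fixed. The result has the form $\E \la u(y) \, u'(z) \, \chi \ra_s$, where $u$, $u'$ and $\chi$ depend on $G_s$ and the replicas and take values in $[0,1]$, and $\chi$ does not depend on $(y,z)$. Since
\begin{equation*}
\Big| \iint \Big( W(y,z) - \frac{\bar c}{m} \Big) u(y) \, u'(z) \, \d \nu(y) \, \d \nu(z) \Big| \le m \, \|W - \bar c/m\|_{\mathrm{op}},
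\end{equation*}
each monomial contributes $o(m)$, uniformly in $s$. We integrate over $s \in [0,1]$ and let $\eta \to 0$.
\end{proof}

\subsection{Bond percolation}
We return to the setting of \eqref{e.def.Z}. Let $p = (p_{uv})$ be a symmetric $n$-by-$n$ matrix with entries in $[0,1]$ and zero diagonal. Let $G_p$ be the graph on $\{1,\ldots,n\}$ that contains each edge $uv$ independently with probability $p_{uv}$, and set $c_v := \sum_u p_{uv}$.

\begin{theorem}
\label{t.bond}
Let $\psi$ be repulsive. If $\max_v c_v \le C_0$ and $\sum_{u,v} p_{uv}^2 = o(n)$, then
\begin{equation*}
\E \log Z(G_p) \ge \sum_{v = 1}^n f(c_v) - o(n).
\end{equation*}
\end{theorem}

For example, we may keep each edge of an arbitrary $d$-regular graph with probability $c/d$, where $d \to \infty$.

\begin{proof}
\emph{Step 1.} Replace each vertex $v$ by $N_v$ copies, and join each copy of $u$ to each copy of $v$ independently with probability $p_{uv}$. We take the $N_v$ to be independent with law $\pi_s := (1-s) \de_1 + s \, \mathrm{Poisson}(1)$, and denote the resulting value of $\E \log Z$ by $\mathsf F(s)$. At $s = 0$ the graph is $G_p$. At $s = 1$ it is the sample of the host with counting measure and kernel $p$. For this host, $\kappa n = \tr p^4 \le C_0^2 \tr p^2 = o(n)$. By Theorem~\ref{t.main}, it suffices to show that $\mathsf F(1) - \mathsf F(0) = o(n)$.

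With $F_v(j) := \E[\log Z \, | \, N_v = j]$, we have
\begin{equation*}
\partial_s \mathsf F(s) = \sum_v \sum_{j \ge 0} \frac{e^{-1}}{j!} \big(F_v(j) - F_v(1)\big).
\end{equation*}
Let $\Phi(v)$ be the conditional expectation, given the system, of the change in $\log Z$ caused by one more copy of $v$. Then $F_v(j+1) - F_v(j) = \E[\Phi(v) \, | \, N_v = j] \in [-\beta C_0,0]$. We will show that, for fixed $s \in (0,1)$ and $j \ge 0$,
\begin{equation}
\label{e.affine}
\sum_v \big| \E[\Phi(v) \, | \, N_v = j] - \E \Phi(v) \big| = o(n).
\end{equation}
This lets us replace $F_v(j) - F_v(1)$ by $(j-1) \E \Phi(v)$, whose Poisson average vanishes. Dominated convergence, first in $j$ and then in $s$, will therefore finish the proof.

\emph{Step 2.} For suitable deterministic signs, the variables $\xi_v := \pm(\one_{\{N_v = j\}} - \pi_s(j))$ are such that the left side of \eqref{e.affine} equals $\pi_s(j)^{-1} \E \sum_v \xi_v \Phi(v)$. They are independent, centered, and bounded by $1$. The degree of a new copy has a bounded second moment. As in Step~2 of the proof of Proposition~\ref{p.add}, Lemma~\ref{l.poly} and the use of replicas thus reduce \eqref{e.affine} to
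\begin{equation*}
\E \sum_v \xi_v \prod_w \big(1 - p_{v \bar w} \, g(w)\big) = o(n).
\end{equation*}
Here $w$ runs over all copies, $\bar w$ is the vertex of which $w$ is a copy, and $g$ is a random function with values in $[0,1]$ that does not depend on $v$.

Let $b_u \in [0,N_u]$ be the sum of $g$ over the copies of $u$. The product differs from $\exp(-(pb)_v)$ by at most $\sum_u N_u p_{uv}^2$, and these errors add up to $o(n)$ on average. Replacing each $b_u$ by $\min(b_u,M)$ costs at most $C_0 n \, \E (N_1 - M)_+$, which is an arbitrarily small multiple of $n$ when $M$ is large.

Let $(\epsilon_v)$ be independent uniform signs. The contraction principle \cite[Theorem~4.12]{lt} states that $\E \sup_{t \in T} |\sum_v \epsilon_v \varphi_v(t_v)| \le 2 \, \E \sup_{t \in T} |\sum_v \epsilon_v t_v|$ for every bounded $T \subseteq \mathbb R^n$ and all $1$-Lipschitz functions $\varphi_v$ vanishing at $0$. We symmetrize, and then apply it conditionally on $\xi$ with $\varphi_v(t) = \xi_v (e^{-t_+} - 1)$. This gives
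\begin{equation*}
\E \sup_{b \in [0,M]^n} \Big| \sum_v \xi_v \big(e^{-(pb)_v} - 1\big) \Big| \le 4 \, \E \sup_{b \in [0,M]^n} \Big| \sum_v \epsilon_v (pb)_v \Big| \le 4M \Big( n \sum_{u,v} p_{uv}^2 \Big)^{1/2}.
\end{equation*}
The right side is $o(n)$. Since $\E \sum_v \xi_v = 0$, this proves \eqref{e.affine}.
\end{proof}

\section{Examples}
\label{s.examples}

We first check that the models named in the introduction are repulsive, and then pass from Poisson samples to random vertex subsets.

\subsection{Independent sets}
Take $\Sigma = \{0,1\}$, $h(1) = e^\beta/(1+e^\beta)$ and $\psi(s,t) = e^{-\beta s t}$. Then $1 - \psi(s,t) = (1-e^{-\beta}) st$, so each $K_\ell$ is positive semidefinite of rank one. Writing $e(I)$ for the number of edges inside a vertex set $I$, we have
\begin{equation*}
Z(G) = (1+e^\beta)^{-|V(G)|} \sum_{I \subseteq V(G)} e^{\beta (|I| - e(I))}.
\end{equation*}
Deleting one endpoint of each edge inside $I$ shows that $\max_I (|I| - e(I)) = \alpha(G)$. Hence
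\begin{equation}
\label{e.zero.alpha}
\Big| \alpha(G) - \beta^{-1} \big( \log Z(G) + |V(G)| \log (1+e^\beta) \big) \Big| \le \beta^{-1} |V(G)| \log 2.
\end{equation}

\subsection{Cuts}
Take $\Sigma = \{1,\ldots,q\}$, $h$ uniform, and $\psi(s,t) = \exp(-\beta \one_{\{s = t\}})$. This is the Potts antiferromagnet. Each $K_\ell$ is a positive multiple of the identity matrix, and
\begin{equation}
\label{e.zero.cut}
\big| \MC_q(G) - |E(G)| - \beta^{-1} \log Z(G) \big| \le \beta^{-1} |V(G)| \log q.
\end{equation}

\subsection{Spin glasses}
Take $\Sigma = \{-1,1\}$, any $h$, and $\psi(s,t) = \exp(\beta(Jst - 1)/2)$, where $J$ is a uniform random sign. Then $1 - \psi(s,t) = \theta (1 - Jst)$ with $\theta = (1-e^{-\beta})/2$, and
\begin{equation*}
K_\ell(\mathbf s,\mathbf t) = \theta^\ell \sum_{\substack{B \subseteq \{1,\ldots,\ell\} \\ |B| \text{ even}}} \ \prod_{k \in B} s_k \prod_{k \in B} t_k
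\end{equation*}
is positive semidefinite. So Theorems~\ref{t.main} and \ref{t.bond} apply to site-diluted and bond-diluted $\pm J$ spin glasses, at every temperature and external field.

\subsection{Random vertex subsets}
We end with a bound of Caro-Wei type, for irregular graphs and unequal sampling probabilities.

\begin{proposition}[Degree-sequence bound]
\label{p.carowei}
Consider a sequence of finite graphs $H$, and let $S$ contain each vertex $v$ independently with probability $p_v > 0$. Set $m := \sum_v p_v$ and $c_v := \sum_{u \sim v} p_u$. Assume that $\max_v p_v \to 0$, that $\max_v c_v$ is bounded, and that
\begin{equation}
\label{e.codegree}
\sum_{u,v} p_u p_v \Big( \sum_{w : \, w \sim u, \, w \sim v} p_w \Big)^2 = o(m).
\end{equation}
Then
\begin{equation*}
\E \, \alpha(H[S]) \ge \sum_v p_v \, \mathsf a(c_v) - o(m), \qquad \E \MC_q(H[S]) \ge \sum_v p_v \, \mathsf{mc}_q(c_v) - o(m).
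\end{equation*}
\end{proposition}

\begin{proof}
Let $W$ be the adjacency matrix of $H$, and let $\nu(v) := -\log(1-p_v) = (1+o(1)) p_v$. This host satisfies the assumptions of Theorem~\ref{t.main}, and the set of sites occupied by its Poisson process has the law of $S$. We can thus obtain $H[S]$ from $G(\nu,W)$ by keeping one point at each occupied site. On average, this removes $\sum_v (\nu(v) - p_v) = o(m)$ points, each of bounded expected degree. Therefore
\begin{equation}
\label{e.depoisson}
\E \log Z(H[S]) = \E \log Z(G(\nu,W)) + o(m).
\end{equation}
By Theorem~\ref{t.main} and the Lipschitz continuity of $f$, the right side is at least $\sum_v p_v f(c_v) - o(m)$.

We now apply \eqref{e.zero.alpha} and \eqref{e.zero.cut}, both to $H[S]$ and to the Erd\H{o}s-R\'enyi graphs that define $f$. The graph $H[S]$ has on average $m$ vertices and $\frac 1 2 \sum_v p_v c_v$ edges. We obtain the two claims with additional errors of $2 \beta^{-1} m \log 2$ and $2\beta^{-1} m \log q$, and we let $\beta \to \infty$.
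\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.graph}]
Let $n$ be the number of vertices of $H$, and let $b = o(d)$ be its largest codegree. We take $p_v = c/d$, so that $c_v = c$ and $m = cn/d$. The codegrees of a given vertex with the other vertices sum to $d(d-1)$. This implies that $nb \ge d(d-1)$, so $m \to \infty$. It also implies that the left side of \eqref{e.codegree} is at most
\begin{equation*}
(c/d)^4 \, n \, (d^2 + b d^2) = c^3 m \, (1+b)/d = o(m).
\end{equation*}
Proposition~\ref{p.carowei} now gives \eqref{e.graph}.

Suppose that all eigenvalues of $H$ but one are at most $\lambda = o(d)$ in absolute value. The host from the previous proof has constant weight $\nu_0 := -\log(1-c/d)$ and total mass $n \nu_0 = (1+o(1)) m$. With $\bar c := d \nu_0 \to c$, we have
\begin{equation*}
\|W - \bar c/(n\nu_0)\|_{\mathrm{op}} = \|W - d/n\|_{\mathrm{op}} \le \nu_0 \lambda \to 0.
\end{equation*}
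The graph $G(\nu,d/n)$ can be coupled with $\mathbb G(\lfloor m \rfloor, c/\lfloor m \rfloor)$ so that they differ by $o(m)$ edges on average. By Theorem~\ref{t.expander} and \eqref{e.depoisson}, we get $\E \log Z(H[S]) = (f(c) + o(1)) m$ for every repulsive $\psi$. Equality in \eqref{e.graph} follows from \eqref{e.zero.alpha} and \eqref{e.zero.cut} by letting $\beta \to \infty$.
\end{proof}

\end{document}
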